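# The Worst-Case Hitting Time of Electric Flow Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the electric flow sampling (elfs) process, which moves a source through a network by repeatedly sampling from the electric flow to a fixed set of sinks. The expected number of samples until absorption is called the electric hitting time. It governs the cost of quantum algorithms for search and for Laplacian semi-supervised learning. It is known to be logarithmic on trees and can be of order $\sqrt n$ on the complete graph, but its largest possible size has not been determined. We show that its maximum over all $n$-vertex graphs is $(1+o(1))\sqrt{\tfrac12 n\ln n}$. On graphs of maximum degree $\Delta$ it is at most $\sqrt{\tfrac12 n\ln\Delta}+O(\sqrt n)$, and we give a similar bound for arbitrary weights. We also show that the bound for trees does not extend to planar graphs or to treewidth two, while a polylogarithmic bound holds on every finite subset of $\mathbb Z^2$. The general upper bounds follow from a Hilbert–Schmidt estimate for the sum of the sampled flow states. The other results use martingale arguments.

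## 1 Introduction

Many graph algorithms need to know where a random walk first meets a given set of vertices. In Laplacian semi-supervised learning [10], for example, a set $M$ of vertices carries labels, and an unlabeled vertex $s$ receives the expected label at the point where a walk from $s$ reaches $M$. Simulating the walk costs the hitting time $\mathrm{HT}_s$, which is large when labels are scarce.

Quantum walks offer another route. They can prepare the unit electric flow from $s$ to $M$ as a quantum state [4, 9], and measuring this state returns an edge with probability proportional to the energy it dissipates. Apers and Piddock [2] turned this operation into a Markov chain, the *elfs process*: sample such an edge, move the source to a uniformly chosen endpoint, and repeat until the source lies in $M$. They proved that this process stops in $M$ with the same distribution as the random walk. Its expected number of steps is the *electric hitting time* $\mathrm{EHT}_s$. Apers, Roland and Zhang [3] recently showed that the samples can be composed at total cost

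$$\widetilde O\big(\sqrt{\mathrm{EHT}_s\,\mathrm{HT}_s}\big). \tag{1.1}$$

The electric hitting time therefore measures how far this method falls short of a quadratic speedup.

Few estimates for $\mathrm{EHT}_s$ are available. The main technical result of [2] is that $\mathrm{EHT}_s=O(\log(nw_{\max}/w_{\min}))$ on weighted trees with $n$ vertices. The same paper finds the order $\min\{|M|,n/|M|\}$ on the complete graph and the corresponding upper bound on expanders, so its examples reach order $\sqrt n$. For general graphs it gives $\mathrm{EHT}_s\le2\,\mathrm{HT}_s$, and its formula for the transition matrix easily implies $\mathrm{EHT}_s\le 2n$. We know of no sublinear bound for general graphs. The authors of [3] note that polynomially many samples may be needed, and raise the problem of extending the speedup from trees to other graphs.

In this paper we determine the worst case, including the leading constant. The maximum of $\mathrm{EHT}_s$ over all $n$-vertex graphs is asymptotic to $\sqrt{\frac12n\ln n}$, so complete graphs are not extremal. We then ask how much of the theory for trees survives on other sparse graphs. The electric hitting time can be polynomial already on series-parallel graphs. On the square lattice it is polylogarithmic for every placement of the sinks.

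Our starting point is the formula of [2, Lemma 1], which expresses the transition matrix through the entrywise square of the Green function. Entrywise powers of Green functions have been studied in their own right [6], but we do not need that theory. We write $\mathrm{EHT}_s$ as the trace of an operator $S$, the expected sum of the projections onto the sampled potentials. The main new step is to build an operator $T$ from truncations of the initial potential such that $\|S-T\|_{\mathrm{HS}}\le\|T\|_{\mathrm{HS}}$. Both $\operatorname{Tr}T$ and $\|T\|_{\mathrm{HS}}^2$ are only logarithmic, and the Cauchy–Schwarz inequality gives the bound.

Section 2 fixes notation and states the results. The upper bounds are proved in Section 3 and the lower bounds in Section 4. Section 5 lists the remaining questions, and Appendix A contains a standard lemma on expanders.

## 2 Setting and Main Results

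We always make the following assumption.

**(A1)** $V$ is a finite set with symmetric weights $w_{xy}\ge0$ and no loops. The set of sinks $M\subset V$ is nonempty, every vertex of $U=V\setminus M$ is joined to $M$ by a path, and $s\in U$.

For some results we also assume the following.

**(A2)** The graph is simple, connected and unweighted. It has $n$ vertices and maximum degree at most $\Delta$, where $2\le\Delta\le n$.

Let $d_x=\sum_zw_{xz}$, and let $w_M=\sum_{x\in U,z\in M}w_{xz}$ be the total weight of the edges entering $M$. Let $\mathcal H$ be the space of real functions on $V$ that vanish on $M$. For $\varphi,\psi\in\mathcal H$ and $x\in U$ put

$$L\varphi(x)=\sum_zw_{xz}(\varphi(x)-\varphi(z)),\qquad 
\mathcal E(\varphi,\psi)=\sum_{\{x,z\}}w_{xz}(\varphi(x)-\varphi(z))(\psi(x)-\psi(z))=\sum_{x\in U}\psi(x)L\varphi(x).$$

We use $\mathcal E$ as the inner product on $\mathcal H$ and write $\|\cdot\|$ for its norm. For $y\in U$ let $v_y\in\mathcal H$ solve $Lv_y=\mathbf 1_{\{y\}}$ on $U$, and let $v_y=0$ for $y\in M$. Then $\mathcal E(v_y,\varphi)=\varphi(y)$. The Green function is $G(y,x)=v_y(x)$, and $R_y=G(y,y)=\|v_y\|^2$ is the effective resistance from $y$ to $M$.

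We use the following standard facts [8, Chapter 2]. The function $G$ is symmetric, and $d_xG(y,x)$ is the expected number of visits to $x$ by the random walk from $y$ before it reaches $M$. For $y\in U$,

$$0\le G(y,x)=R_y\,\mathbb P_x(\text{the walk visits }y\text{ before }M)\le R_y,\qquad R_y\ge1/d_y. \tag{2.1}$$

In an unweighted graph, $R_y$ is at most the graph distance from $y$ to $M$.

The elfs process is the Markov chain $Y_0=s,Y_1,\dots$ with transition probabilities

$$Q(y,x)=\frac1{2R_y}\sum_zw_{xz}\big(v_y(x)-v_y(z)\big)^2,\qquad y\in U,\ x\in V.$$

It is stopped at $\zeta=\min\{k:Y_k\in M\}$, and $\mathrm{EHT}_s=\mathbb E[\zeta]$. Throughout, $C$ and $c$ are positive absolute constants whose values may differ between occurrences.

### 2.1 Upper bounds

Our first result allows arbitrary weights.

**Theorem 2.1 (General networks).** *Assume* **(A1)** *and let $A=1+\frac12\ln(R_sw_M)$. Then $A\ge1$ and*

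$$\mathrm{EHT}_s\le A+\sqrt{A\,|U|}.$$

Equality holds for a single edge. For unweighted graphs we can identify the leading term.

**Theorem 2.2 (Unweighted graphs).** *Assume* **(A1–2)**. *Then*

$$\mathrm{EHT}_s\le\sqrt{\tfrac12\,n\ln\Delta}+C\sqrt n.$$

*In particular, $\mathrm{EHT}_s=O(\sqrt n)$ on graphs of bounded degree.*

On the square lattice the process is much faster.

**Theorem 2.3 (Square lattice).** *Let $U\subset\mathbb Z^2$ be any finite set with $|U|\ge2$. Let $M$ be its outer vertex boundary, and give unit weight to the lattice edges that meet $U$. Then $\mathrm{EHT}_s\le C\ln^3|U|$ for every $s\in U$.*

**Remark 2.4.** It is shown in [3, Section 1] that (1.1) bounds the number of quantum walk steps needed to find a sink from $s$. Given upper bounds on $\mathrm{EHT}_s$ and $\mathrm{HT}_s$, the same expression in these bounds controls the complexity of their transducer for the arrival distribution. By Theorem 2.1, (1.1) is $\widetilde O(n^{1/4}\sqrt{\mathrm{HT}_s})$ on every $n$-vertex network with polynomially bounded weight ratios. This is polynomially smaller than $\mathrm{HT}_s$ whenever $\mathrm{HT}_s\ge n^{1/2+\varepsilon}$. By Theorem 2.3, (1.1) is $\sqrt{\mathrm{HT}_s}$ up to powers of $\ln|U|$ on the square lattice. Our proofs do not use any result about quantum algorithms.

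### 2.2 Lower bounds

Let $\mathrm{EHT}(n,\Delta)$ be the maximum of $\mathrm{EHT}_s$ over all graphs, sinks and sources that satisfy **(A1–2)**.

**Theorem 2.5 (Worst case).** *Let $n\to\infty$, and let $\Delta=\Delta(n)\le n$ satisfy $\ln\Delta/\ln\ln n\to\infty$. Then*

$$\mathrm{EHT}(n,\Delta)=(1+o(1))\sqrt{\tfrac12\,n\ln\Delta}.$$

*In particular, the maximum over all connected simple graphs on $n$ vertices is $(1+o(1))\sqrt{\frac12n\ln n}$.*

**Remark 2.6.** For unweighted graphs $R_sw_M\le n^3$. Theorem 2.5 therefore shows that the term $\sqrt{A|U|}$ in Theorem 2.1 cannot be improved by more than a constant factor.

The last result concerns the diamond graphs, a classical family of hierarchical lattices [5]. Let $\mathcal D_0$ be a single edge. Obtain $\mathcal D_{p+1}$ from $\mathcal D_p$ by replacing each edge with eight internally disjoint paths of length two. These graphs are series-parallel, so they are planar and have treewidth at most two.

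**Theorem 2.7 (Series-parallel graphs).** *Let $k\ge1$ and let $n$ be the number of vertices of $\mathcal D_k$. Let $M$ consist of the two vertices of $\mathcal D_0$, and let $s$ be any other vertex of $\mathcal D_1$. Then, on $\mathcal D_k$,*

$$\mathrm{EHT}_s\ge(3/2)^{k-1}\ge\tfrac23\,n^{1/7}.$$

## 3 The Upper Bounds

Section 3.1 derives the occupation identity used in all of our proofs. Section 3.2 contains the main estimate, and Section 3.3 proves Theorems 2.1–2.3.

We write $g=v_s$. For $y\in U$, let $N(y)$ be the expected number of indices $k<\zeta$ with $Y_k=y$, and set $\nu(y)=N(y)/R_y$. We regard $N$ and $\nu$ as measures on $U$, so that $\mathrm{EHT}_s=N(U)$.

### 3.1 The occupation identity

The next lemma is a reformulation of [2, Lemma 1]. We include the proof.

**Lemma 3.1.** *The expectation $\mathbb E[\zeta]$ is finite. For $h\in\mathcal H$ and $y\in U$,*

$$h(y)-Qh(y)=\frac{\mathcal E(h,v_y^2)}{2R_y}=\frac1{2R_y}\sum_{x\in U}Lh(x)\,G(y,x)^2, \tag{3.1}$$

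$$h(s)=\sum_{y\in U}N(y)\big(h(y)-Qh(y)\big). \tag{3.2}$$

*Consequently, for every $x\in U$,*

$$\sum_{y\in U}\nu(y)\,G(y,x)^2=2g(x). \tag{3.3}$$

*Proof.* For $x\in U$ we have

$$\sum_zw_{xz}(v_y(x)-v_y(z))^2=2v_y(x)Lv_y(x)-L(v_y^2)(x)=2R_y\mathbf 1_{\{y\}}(x)-L(v_y^2)(x).$$

Multiplying by $h(x)/(2R_y)$ and summing over $x\in U$ gives (3.1).

If $Lh=1$ on $U$, then $h\ge0$ and $h-Qh\ge\frac12\min_UR_y>0$. Hence $\mathbb E[\zeta]<\infty$. For general $h$, optional stopping for the martingale $h(Y_k)+\sum_{i<k}(h-Qh)(Y_i)$ gives (3.2). Taking $h=v_x$ gives (3.3). ∎

Keeping only the term $y=x$ in (3.3) and using (2.1), we obtain

$$N(x)\le2g(x)/R_x\le2d_x\,g(x). \tag{3.4}$$

### 3.2 A Hilbert–Schmidt estimate

For $t>0$ define $\varphi_t=\min(g,t)\in\mathcal H$ and $\mu_t=L\varphi_t$, and write $|\mu_t|=\sum_{x\in U}\mu_t(x)$.

**Lemma 3.2.** *For every $t>0$ we have $\mu_t\ge0$ and*

$$|\mu_t|\le\min(1,tw_M),\qquad\sum_{x\in U}\mu_t(x)g(x)\le t,\qquad\nu(\{g\ge t\})\le\frac2t.$$

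*Proof.* If $g(x)\le t$, then $L\varphi_t(x)\ge Lg(x)\ge0$. If $g(x)>t$, then $\varphi_t$ is maximal at $x$, so again $L\varphi_t(x)\ge0$.

Let $\kappa_x=\sum_{z\in M}w_{xz}$. For any $\varphi\in\mathcal H$ we have $\sum_UL\varphi=\sum_U\kappa\varphi$. In particular,

$$\sum_{x\in U}\kappa_xg(x)=1. \tag{3.5}$$

Hence $|\mu_t|=\sum_U\kappa\varphi_t\le\min(1,tw_M)$. Next, $\sum_U\mu_tg=\mathcal E(\varphi_t,g)=\varphi_t(s)\le t$.

Finally, if $g(y)\ge t$, then the Cauchy–Schwarz inequality gives

$$t^2=\Big(\sum_xG(y,x)\mu_t(x)\Big)^2\le\sum_xG(y,x)^2\mu_t(x).$$

Summing against $\nu$ and using (3.3) yields $t^2\nu(\{g\ge t\})\le2\sum_U\mu_tg\le2t$. ∎

For $0<a\le b$ consider the measure

$$d\sigma(t)=\frac{\delta_a}{2a}+\mathbf 1_{(a,b)}(t)\frac{dt}{2t^2}+\frac{\delta_b}{2b}.$$

Direct integration shows that, for $\gamma\ge0$,

$$\int\min(\gamma,t)^2\,d\sigma(t)=\begin{cases}\gamma^2/a,&\gamma<a,\\ \gamma,&a\le\gamma\le b,\\ b,&\gamma>b.\end{cases} \tag{3.6}$$

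In all three cases the value is at most $\gamma$. Set

$$A_{a,b}=\int t\,|\mu_t|\,d\sigma(t)\le\int t\,d\sigma(t)=1+\tfrac12\ln(b/a). \tag{3.7}$$

**Proposition 3.3.** *Let $W\subset\{y\in U:a\le g(y)\le b\}$, and let $\Pi$ be an orthogonal projection in $\mathcal H$ of rank at most $k$. Then*

$$\sum_{y\in W}\nu(y)\,\|\Pi v_y\|^2\le A_{a,b}+\sqrt{kA_{a,b}}.$$

*In particular, $N(W)\le A_{a,b}+\sqrt{|U|A_{a,b}}$.*

*Proof.* Write $\varphi\otimes\varphi$ for the operator $\psi\mapsto\mathcal E(\varphi,\psi)\varphi$ on $\mathcal H$. Define the positive semidefinite operators

$$S=\sum_{y\in W}\nu(y)\,v_y\otimes v_y,\qquad T=\int\varphi_t\otimes\varphi_t\,d\sigma(t).$$

The proof has three steps.

1. We show that $\|S-T\|_{\mathrm{HS}}\le\|T\|_{\mathrm{HS}}$. Since $\mathcal E(v_x,v_y)=G(x,y)$, identity (3.3) gives

$$\operatorname{Tr}S^2=\sum_{x,y\in W}\nu(x)\nu(y)G(x,y)^2\le2\sum_{x\in W}\nu(x)g(x).$$

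Since $\mathcal E(v_y,\varphi_t)=\varphi_t(y)$, identity (3.6) gives

$$\operatorname{Tr}(ST)=\sum_{y\in W}\nu(y)\int\varphi_t(y)^2\,d\sigma(t)=\sum_{y\in W}\nu(y)g(y).$$

Thus $\operatorname{Tr}S^2\le2\operatorname{Tr}(ST)$, which is equivalent to the claim.

2. We show that $\operatorname{Tr}T$ and $\operatorname{Tr}T^2$ are at most $A_{a,b}$. The first bound follows from $\|\varphi_t\|^2=\sum_U\mu_t\varphi_t\le t|\mu_t|$. For the second, fix $t$. The Cauchy–Schwarz inequality, (3.6) and Lemma 3.2 give

$$\int\mathcal E(\varphi_t,\varphi_u)^2\,d\sigma(u)\le|\mu_t|\sum_x\mu_t(x)\int\varphi_u(x)^2\,d\sigma(u)\le|\mu_t|\sum_x\mu_t(x)g(x)\le t|\mu_t|.$$

Integrating in $t$ gives $\operatorname{Tr}T^2\le A_{a,b}$.

3. The sum to be estimated equals $\operatorname{Tr}(S\Pi)$, and

$$\operatorname{Tr}(S\Pi)=\operatorname{Tr}(T\Pi)+\operatorname{Tr}((S-T)\Pi)\le\operatorname{Tr}T+\sqrt k\,\|S-T\|_{\mathrm{HS}}\le A_{a,b}+\sqrt{kA_{a,b}}.$$

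For the last assertion take $\Pi$ to be the identity and use $\nu(y)\|v_y\|^2=N(y)$. ∎

### 3.3 Proofs of the upper bounds

*Proof of Theorem 2.1.* By (3.5) and $g\le R_s$ we have $R_sw_M\ge1$, so $A\ge1$. Let $b=R_s$, and choose $a\in(0,1/w_M]$ smaller than every positive value of $g$. By (3.4), $N$ is supported on $W=\{g>0\}$. Lemma 3.2 gives

$$A_{a,b}\le\int t\min(1,tw_M)\,d\sigma(t)=\frac{aw_M}2+\frac{1-aw_M}2+\frac12\ln(R_sw_M)+\frac12=A.$$

Now apply Proposition 3.3. ∎

*Proof of Theorem 2.2.* Let $b=n^{-1/2}$ and $a=b/\Delta$. We divide $U$ according to the value of $g$.

By (3.4), $N(\{g<a\})\le2n\Delta a=2\sqrt n$. By Proposition 3.3 and (3.7),

$$N(\{a\le g\le b\})\le1+\tfrac12\ln\Delta+\sqrt{n\big(1+\tfrac12\ln\Delta\big)}\le\sqrt{\tfrac12n\ln\Delta}+C\sqrt n.$$

It remains to treat the sets $W_i=\{4^ib<g\le4^{i+1}b\}$ for $i\ge0$. Since $g\le R_s\le n$, the set $W_i$ is empty unless $r:=2^i\le n^{3/4}$. Fix such an $i$, and let $Z\subset V$ be a maximal set whose points are at graph distance greater than $2r$ from one another. The balls of radius $r$ about these points are disjoint, and each has at least $r$ vertices. Hence $|Z|\le n/r$.

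Let $\Pi$ be the orthogonal projection onto the span of $\{v_z:z\in Z\}$. Each $y\in U$ is within distance $2r$ of some $z\in Z$. For $\psi=v_y-v_z$, the Cauchy–Schwarz inequality along a shortest path gives

$$\|\psi\|^2=\psi(y)-\psi(z)\le\sqrt{2r}\,\|\psi\|.$$

Therefore $\|v_y-\Pi v_y\|^2\le\|\psi\|^2\le2r$.

Apply Proposition 3.3 to $W_i$ with the interval $[4^ib,4^{i+1}b]$, for which the constant in (3.7) is less than $2$. Together with Lemma 3.2, this gives

$$N(W_i)=\sum_{y\in W_i}\nu(y)\big(\|\Pi v_y\|^2+\|v_y-\Pi v_y\|^2\big)\le2+\sqrt{\frac{2n}{2^i}}+\frac{4\sqrt n}{2^i}.$$

There are $O(\ln n)$ indices $i$ to consider, so these terms sum to at most $C\sqrt n$. ∎

*Proof of Theorem 2.3.* Let $(X_k)$ be simple random walk and let $\tau$ be its exit time from $U$. Define $h\in\mathcal H$ by

$$Lh(x)=\mathbb E_x[1/\tau],\qquad x\in U.$$

By the Markov property and Jensen's inequality,

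$$4h(s)=\mathbb E_s\sum_{k<\tau}\mathbb E_{X_k}[1/\tau]=\mathbb E_s\sum_{k<\tau}\frac1{\tau-k}\le1+\ln\mathbb E_s[\tau]\le C\ln|U|. \tag{3.8}$$

In the last step we used $\mathbb E_s[\tau]=4\sum_xG(s,x)\le4|U|^2$.

Fix $y\in U$. Let $z$ be a point of $\mathbb Z^2\setminus U$ nearest to $y$ in Euclidean distance, and put $r=|y-z|$, so that $1\le r\le|U|$. Then $B=\{x\in\mathbb Z^2:|x-y|<r\}$ lies in $U$, and $B'=\{x\in\mathbb Z^2:|x-y|\le r/2\}$ has at least $cr^2$ points.

The Green function $G_B$ of the disc satisfies $c\ln(2r)\le G_B(y,y)\le C\ln(2r)$, and $G_B(y,x)\ge c$ for $x\in B'$ [7, Section 6.3]. Hence $R_y\ge c\ln(2r)$, and (2.1) gives

$$G(y,x)\ge R_y\,\frac{G_B(y,x)}{G_B(y,y)}\ge\frac{cR_y}{\ln(2r)},\qquad x\in B'.$$

By the local central limit theorem [7, Chapter 2], the expected number of visits to $z$ in the first $Cr^2$ steps is at least $c$ from any $x\in B'$, and at most $C\ln(2r)$ from $z$. The walk from $x$ therefore visits $z$ within $Cr^2$ steps with probability at least $c/\ln(2r)$. It follows that $Lh(x)\ge c/(r^2\ln(2r))$ on $B'$.

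Inserting these bounds into (3.1), we find

$$h(y)-Qh(y)\ge\frac{cR_y}{\ln^3(2r)}\ge\frac c{\ln^2|U|}.$$

The theorem follows from (3.2) and (3.8). ∎

## 4 The Lower Bounds

Both lower bounds come from (3.2), applied to test functions whose expected decrease in one step is bounded above.

### 4.1 Layered expanders

We use a chain of expanders of equal size whose degrees grow slowly and geometrically. Throughout this subsection, $n$ is large, $\Delta$ is as in Theorem 2.5, and all error terms are uniform in the layer and the vertex. Put

$$\ell=\ln n,\qquad\eta=(\ln\Delta)^{-1/2},\qquad K=\lfloor\eta^{-1}\ln(\Delta/\ell^{23})\rfloor.$$

Let $m$ be the largest even integer not exceeding $n/(K+1)$, and let $\theta=\sqrt{m\eta/2}$. Then

$$\eta\to0,\qquad K\le\ell^{3/2},\qquad K\eta=(1+o(1))\ln\Delta,\qquad Km=(1+o(1))n,\qquad\theta\eta\ge n^{1/3}. \tag{4.1}$$

For $1\le j\le K$ define

$$\hat D_j=\ell^{20}e^{\eta j},\qquad\hat\rho_j=\frac\theta{m\hat D_j},\qquad c_j=\Big\lceil\frac1{\hat\rho_j-\hat\rho_{j+1}}\Big\rceil,\qquad\rho_j=\sum_{l=j}^K\frac1{c_l},$$

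where $\hat\rho_{K+1}=0$. We have $\hat D_K\le\Delta/\ell^3\le m/2$. Since $1/\hat\rho_j\ge\sqrt m$, the rounding in $c_j$ is negligible, and

$$\rho_j=(1+o(1))\hat\rho_j. \tag{4.2}$$

Take disjoint sets $V_1,\dots,V_{K+1}$ of $m$ vertices each. Let $U=V_1\cup\dots\cup V_K$. Let $M$ consist of $V_{K+1}$ and enough additional vertices to bring the total to $n$. We add three kinds of edges.

- On $V_j$, for $j\le K$, place the graph given by Lemma A.1. It is regular of degree $D_j=(1+o(1))\hat D_j$, and its Laplacian $L_j$ has spectral gap at least $(1-o(1))D_j$.
- Between $V_j$ and $V_{j+1}$, for $j\le K$, place $c_j$ edges taken from $\lceil c_j/m\rceil$ disjoint perfect matchings.
- Add a path through all the vertices of $M$.

Since $\hat\rho_j-\hat\rho_{j+1}\ge\eta\hat\rho_j/2$, we have $\lceil c_j/m\rceil\le2+2n^{-1/3}\hat D_j\le m$, so the matchings exist. The same bound shows that

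$$\text{each vertex of }V_j,\ j\le K,\text{ has at most }\ell^{-10}D_j\text{ neighbors outside }V_j. \tag{4.3}$$

The graph is simple and connected, with maximum degree at most $2\hat D_K\le\Delta$.

Let $u_i=m^{-1}\sum_{x\in V_i}v_x$ be the potential of a unit source spread uniformly over $V_i$. We show that it is close to the potential obtained by contracting each layer to a point.

**Lemma 4.1.** *For $1\le i,j\le K$ and $x\in V_j$ we have $u_i(x)=(1+o(1))\rho_{\max(i,j)}$.*

*Proof.* Fix $i$, and write $u=u_i$ and $r_j=\rho_{\max(i,j)}$. The sequence $r_j$ is nonincreasing, and $r_{j-1}\le2r_j$ for $2\le j\le K$ by (4.2). Let $\bar u_j$ be the mean of $u$ on $V_j$, and set

$$B=\max_{j\le K}\max_{x\in V_j}\frac{u(x)}{r_j}.$$

By (4.3), the edges leaving $V_j$ contribute at most $2\ell^{-10}D_jBr_j$ in absolute value to $Lu(x)$ for $x\in V_j$. On $V_j$ the function $Lu$ is constant and $L_ju$ has mean zero. Hence $\|L_ju\|_\infty\le4\ell^{-10}D_jBr_j$, and (A.1) gives

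$$|u-\bar u_j|\le C\ell^{-9}Br_j\quad\text{on }V_j. \tag{4.4}$$

Summing $Lu=m^{-1}\mathbf 1_{V_i}$ over $V_1\cup\dots\cup V_j$ shows that the current from $V_j$ to $V_{j+1}$ equals $\mathbf 1_{\{j\ge i\}}$. This current is a sum over $c_j$ edges, so (4.4) implies

$$\bar u_j-\bar u_{j+1}=\frac{\mathbf 1_{\{j\ge i\}}}{c_j}+O(\ell^{-9}Br_j).$$

Sum these relations from $j$ to $K$, using $\bar u_{K+1}=0$ and $K\le\ell^2$. Together with (4.4), this gives $u=(1+O(\ell^{-7}B))r_j$ on $V_j$. In particular $B\le1+C\ell^{-7}B$, so $B\le2$ and the lemma follows. ∎

*Proof of Theorem 2.5.* The upper bound is Theorem 2.2. For the lower bound, take $s\in V_1$ and $h=\sum_{j\le K}mD_ju_j$. Then $Lh=D_j$ on $V_j$. By Lemma 4.1, (4.2) and (4.1),

$$h(s)=(1+o(1))K\theta=(1+o(1))\sqrt{\tfrac12n\ln\Delta}. \tag{4.5}$$

Let $y\in V_i$ with $i\le K$. By the symmetry of $G$, the mean of $v_y$ on $V_j$ is $u_j(y)$. Therefore

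$$\sum_{x\in U}Lh(x)G(y,x)^2=\sum_{j\le K}D_j\sum_{x\in V_j}\big(v_y(x)-u_j(y)\big)^2+\sum_{j\le K}mD_j\,u_j(y)^2.$$

By the spectral gap in each layer, the first sum is at most $(1+o(1))\|v_y\|^2=(1+o(1))R_y$. By Lemma 4.1, the second sum equals

$$(1+o(1))\frac{\theta^2}{m\hat D_i}\sum_{j\le K}e^{-\eta|i-j|}\le(1+o(1))\frac{\theta^2}{m\hat D_i}\cdot\frac2\eta=\frac{1+o(1)}{\hat D_i}.$$

This is at most $(1+o(1))R_y$, because $R_y\ge1/d_y$ and $d_y=(1+o(1))\hat D_i$.

Thus (3.1) gives $h(y)-Qh(y)\le1+o(1)$ for all $y\in U$. By (3.2), $h(s)\le(1+o(1))\mathrm{EHT}_s$, and (4.5) completes the proof. ∎

### 4.2 Diamond graphs

We now work on $\mathcal D_k$. Let $V_p$ denote the vertex set of $\mathcal D_p$, so that $V_0=M$. The vertices of $V_p\setminus V_{p-1}$ are said to have *level* $p$.

Each edge of $\mathcal D_p$ becomes a copy of $\mathcal D_{k-p}$ inside $\mathcal D_k$, which we call a *$p$-cell*. By the series and parallel laws, the effective conductance between its two ends is $\gamma_p=4^{k-p}$. Call $\varphi\in\mathcal H$ *$p$-harmonic* if $L\varphi=0$ outside $V_p$. For such $\varphi$ and any $\psi\in\mathcal H$, summation by parts in each cell gives

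$$\mathcal E(\varphi,\psi)=\gamma_p\sum_{\{a,b\}\text{ edge of }\mathcal D_p}(\varphi(a)-\varphi(b))(\psi(a)-\psi(b)). \tag{4.6}$$

A vertex $x$ of level $p+1$ has two neighbors $x^-,x^+\in V_p$ in $\mathcal D_{p+1}$. Write $\bar\psi(x)=\frac12(\psi(x^-)+\psi(x^+))$. Let $h_x$ be the $(p+1)$-harmonic function that equals $1$ at $x$ and vanishes on the rest of $V_{p+1}$. By (4.6),

$$\mathcal E(h_x,\psi)=2\gamma_{p+1}\big(\psi(x)-\bar\psi(x)\big). \tag{4.7}$$

Taking $\psi=v_x$ gives $R_x=\bar v_x(x)+1/(2\gamma_{p+1})$. Since $0\le v_x(x^\pm)\le R_{x^\pm}$, induction on the level yields

$$\frac1{2\gamma_p}\le R_x\le\frac2{3\gamma_p}\qquad\text{for every }x\text{ of level }p. \tag{4.8}$$

**Lemma 4.2.** *Let $1\le p<k$, and let $h$ be the sum of $h_x$ over all vertices $x$ of level $p+1$. If $y\in V_p\setminus M$, then $2(h-Qh)(y)=-1$. If $y$ has level $p+r$ with $r\ge1$, then $2(h-Qh)(y)\le\beta_r$, where*

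$$\beta_1=1,\qquad\beta_r=\tfrac43\,4^{1-r}\quad(r\ge2).$$

*Proof.* Write $v=v_y$, and let $v^*$ be the $p$-harmonic function that agrees with $v$ on $V_p$. By (4.6),

$$v^*(y)=\mathcal E(v^*,v)=\gamma_p\sum_{\{a,b\}\text{ edge of }\mathcal D_p}(v(a)-v(b))^2.$$

Let $x$ have level $p+1$. Applying (4.7) to $v$ gives $2\gamma_{p+1}(v(x)-\bar v(x))=h_x(y)$. Applying it to $v^2$ then gives

$$\mathcal E(h_x,v^2)=h_x(y)\big(v(x)+\bar v(x)\big)-\tfrac12\gamma_{p+1}\big(v(x^-)-v(x^+)\big)^2.$$

Each edge of $\mathcal D_p$ corresponds to eight vertices $x$, and $4\gamma_{p+1}=\gamma_p$. Summing over $x$ and using (3.1), we obtain

$$2R_y\,(h-Qh)(y)=\sum_xh_x(y)\big(v(x)+\bar v(x)\big)-v^*(y). \tag{4.9}$$

If $y\in V_p$, then every $h_x(y)$ vanishes and $v^*(y)=R_y$. This proves the first assertion.

If $y\notin V_p$, then exactly one $x$ has $h_x(y)>0$. The function $v^*$ is nonnegative and $(p+1)$-harmonic, and $v^*(x)=\bar v(x)$ by the symmetry of the $p$-cell containing $x$. The maximum principle gives $v^*\ge\bar v(x)h_x$. Hence the right side of (4.9) is at most $h_x(y)v(x)\le R_x$, and

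$$2(h-Qh)(y)\le R_x/R_y.$$

If $r=1$, then $y=x$ and the ratio equals $1$. If $r\ge2$, the ratio is at most $\frac43\,4^{1-r}$ by (4.8). ∎

*Proof of Theorem 2.7.* Let $F_p=N(V_p\setminus M)$ for $1\le p\le k$, and let $F_p=F_k$ for $p>k$. Then $F_1\ge1$ and $F_k=\mathrm{EHT}_s$.

For $1\le p<k$, the function $h$ in Lemma 4.2 vanishes at $s$. Thus (3.2) gives

$$F_p\le\sum_{r\ge1}\beta_r\,(F_{p+r}-F_{p+r-1}).$$

After summation by parts this becomes

$$2F_p\le\tfrac23F_{p+1}+\sum_{r\ge2}4^{1-r}F_{p+r}. \tag{4.10}$$

The sequence $(2/3)^pF_p$ attains its maximum at some $p\le k$. For this $p$ we have $F_{p+r}\le(3/2)^rF_p$ for all $r\ge1$. If $p<k$, then (4.10) would imply

$$2\le1+\sum_{r\ge2}4^{1-r}(3/2)^r=\frac{19}{10},$$

which is false. Hence $p=k$, and $F_k\ge(3/2)^{k-1}F_1\ge(3/2)^{k-1}$.

Finally, $n=2+\frac8{15}(16^k-1)\le16^k$ and $(3/2)^7>16$. These give the second inequality. ∎

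## 5 Conclusions

We have determined the worst-case electric hitting time on $n$-vertex graphs to leading order, both without a degree restriction and when the maximum degree grows faster than every power of $\ln n$. We have also shown that neither planarity nor bounded treewidth implies a polylogarithmic bound, although one holds on the square lattice.

Three questions remain open.

1. For planar graphs, the worst-case exponent lies between $1/7$ and $1/2$. We do not know its value.
2. We have not shown that the power of the logarithm in Theorem 2.3 is optimal.
3. For bounded or polylogarithmic $\Delta$, Theorem 2.2 gives an upper bound, but we have not determined the leading constant.

## Appendix A: Expanders of Prescribed Degree

The following lemma is the usual random Cayley graph construction, as in [1].

**Lemma A.1.** *Let $m\le n$ be even, and suppose $\ln^{20}n\le\hat D\le m/2$. As $n\to\infty$, there is a simple graph on $m$ vertices that is regular of degree $D=(1+o(1))\hat D$ and whose Laplacian $L'$ has spectral gap at least $(1-o(1))D$. The error terms are uniform in $m$ and $\hat D$. Moreover, every function $\varphi$ with mean $\bar\varphi$ satisfies*

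$$\|\varphi-\bar\varphi\|_\infty\le\frac{\ln m+2}D\,\|L'\varphi\|_\infty. \tag{A.1}$$

*Proof.* Include each $k\in\{1,\dots,m/2-1\}$ in a set $J$ independently with probability $\hat D/m$. Join each $x\in\mathbb Z_m$ to $x\pm k$ for $k\in J$. The adjacency eigenvalues are

$$\lambda_q=2\sum_{k\in J}\cos(2\pi kq/m),\qquad q\in\mathbb Z_m,$$

and $\lambda_0=D$. We have $\mathbb E\lambda_0=\hat D+O(1)$, and $|\mathbb E\lambda_q|\le2$ for $q\ne0$. Each $\lambda_q$ is a sum of independent terms bounded by $2$, with total variance at most $2\hat D$. By Bernstein's inequality and a union bound, with positive probability every $\lambda_q$ is within $C\sqrt{\hat D\ln n}=o(\hat D)$ of its mean. This gives the degree and the spectral gap.

For (A.1), let $f=L'\varphi/D$, which has mean zero. Then $\varphi-\bar\varphi=\int_0^\infty e^{-tL'/D}f\,dt$. The semigroup is a contraction in the maximum norm, and the gap is at least $D/2$ for large $n$. Hence

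$$\|e^{-tL'/D}f\|_\infty\le\min\big(1,\sqrt m\,e^{-t/2}\big)\|f\|_\infty.$$

Integrating in $t$ gives (A.1). ∎
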